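\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\cC{\mathcal{C}}
\newcommand\dist{\operatorname{dist}}
\newcommand\re{\operatorname{Re}}
\newcommand\bdim{\overline{\dim}_B}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\title{A monotonicity formula for aggregation patches and the size of their skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the collapse of planar aggregation patches for the Newtonian potential, with no assumption of smallness or symmetry. Along every trajectory outside the patch, the integral over the patch of the inverse square distance is shown to decrease at a rate at least twice the strain. Hence the exterior flow remains locally bi-Lipschitz up to the blow-up time, with optimal constants. We deduce that a nonempty compact set is the skeleton of a compact patch if and only if it has zero area. For a class of patches containing all $C^1$ domains, we prove that the supremum of the upper box dimensions of the skeletons is exactly $4/3$. In particular, a connected patch with boundary of finite length can collapse onto a set of box dimension larger than one. We also exhibit analytic patches which tend to the disc in $C^{1+s}$, $s<1/2$, while the lengths of their skeletons tend to infinity.
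\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the planar aggregation equation with Newtonian attraction,
\begin{equation}\label{agg}
\partial_\tau\rho+\operatorname{div}(\rho u)=0,\qquad
u(\tau,x)=-\frac1{2\pi}\int_{\R^2}\frac{x-y}{|x-y|^2}\,\rho(\tau,y)\,dy .
\end{equation}
It is the Keller--Segel system without diffusion, and its time reversal is a mean field model for vortices in superconductors. A bounded, compactly supported datum $\rho_0\ge0$ generates a unique bounded weak solution for $-\infty<\tau<1/\|\rho_0\|_{L^\infty}$; see \cite{BLL,NPS}. At the end of this interval the density blows up, and the solution can be continued as a measure \cite{Pou}.

When $\rho_0=\one_{D_0}$, all the mass becomes singular at the same instant. The solution is a multiple of a characteristic function and is called an aggregation patch. With the time variable $t=-\log(1-\tau)$ of \cite{BLL} one has $\rho=e^t\one_{D_t}$, where
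\begin{equation}\label{patch}
D_t=\psi_t(D_0),\qquad \partial_t\psi_t=v(t,\psi_t),\quad\psi_0=\mathrm{Id},\qquad
v(t,x)=-\frac1{2\pi}\int_{D_t}\frac{x-y}{|x-y|^2}\,dy .
\end{equation}
The blow-up now takes place at $t=\infty$. Before that time, regularity of the boundary is preserved: this was proved in $C^{1+s}$ by Bertozzi, Garnett, Laurent and Verdera \cite{BGLV}, and in $C^2$ by Cantero and Maga\~na \cite{CM}. The maps $\psi_t$ converge to a map $\psi_\infty$, and the set $D_\infty=\psi_\infty(D_0)$ is known as the \emph{skeleton}.

The basic problem is to describe this set. The skeleton of a disc is a point, and that of an ellipse is a segment. For other shapes, the simulations of Bertozzi, Laurent and L\'eger \cite{BLL} suggest a branched set of codimension one. Hmidi and Li \cite{HL} proved that a patch bounded by a graph of small slope and by its mirror image collapses onto a union of segments, and they described the limit measure. In one space dimension, where the trajectories are explicit, Cantero and Orobitg \cite{CO} showed that open sets collapse onto countable sets and that every compact null set is a skeleton. They put forward the structure of the skeleton in higher dimensions as an open problem; see also the introduction of \cite{CM}. The obstacle is that the regularity estimates degenerate as $t\to\infty$. The area of $D_t$ tends to zero, but this alone does not even prevent $D_\infty$ from having interior points.

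In this paper we treat arbitrary compact patches. We find a monotone quantity which controls the total strain experienced by any particle outside the patch. With it we identify all possible skeletons and bound their box dimension when the initial boundary is reasonable. The optimal bound turns out to be $4/3$, and not $1$.

The results are stated in Section \ref{S2}. Sections \ref{S3} and \ref{S4} collect what we need about the flow and about the exponential transform. The monotonicity formula is proved in Section \ref{S5} and applied to the skeleton in Section \ref{S6}. Section \ref{S7} contains the examples which show optimality.

\section{The exterior potential and main results}\label{S2}

We identify $\R^2$ with $\C$ and write $dA$ or $|\cdot|$ for area. From now on a \emph{patch} is a compact set of positive area. For a compact set $D$ and $z\notin D$ we put
\[
U_D(z)=\frac1\pi\int_D\frac{dA(\zeta)}{|\zeta-z|^2},
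\]
and we abbreviate $U_t=U_{D_t}$. Matrices carry the operator norm. Our first result is the source of all the upper bounds in the paper.

\begin{theorem}\label{T1}
Let $D_0$ be a patch. Then the following assertions hold.
\begin{enumerate}
\item For every $x\notin D_0$ and $t\ge0$,
\begin{equation}\label{mono}
\frac{d}{dt}\,U_t(\psi_t(x))\le-2\,\|\nabla v(t,\psi_t(x))\| .
\end{equation}
\item The map $\psi_\infty$ is a smooth area-preserving diffeomorphism from $\C\setminus D_0$ onto $\C\setminus D_\infty$. For $x\notin D_0$, $h\in\C$ and $0\le t\le\infty$,
\begin{equation}\label{bilip}
e^{-U_0(x)/2}|h|\le|\nabla\psi_t(x)h|\le e^{U_0(x)/2}|h| .
\end{equation}
\end{enumerate}
\end{theorem}

For the unit disc, $e^{-U_0(x)}=1-|x|^{-2}$ and $\psi_\infty(x)=x\sqrt{1-|x|^{-2}}$ when $|x|>1$. In that case \eqref{mono} is an equality and both bounds in \eqref{bilip} are attained at $t=\infty$.

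The probability measures $\one_{D_t}dA/|D_t|$ converge weakly to a measure $\mu_\infty$ carried by $D_\infty$. The next theorem determines which pairs $(D_\infty,\mu_\infty)$ occur. Its second half is the planar counterpart of the one-dimensional result of \cite{CO}.

\begin{theorem}\label{T2}
For every patch, $|D_\infty|=0$ and $D_\infty=\psi_\infty(\partial D_0)$. Conversely, if $K$ is a compact set of zero area and $\mu$ is a probability measure on $K$, there is a patch with $D_\infty=K$ and $\mu_\infty=\mu$.
\end{theorem}

Any bound on the dimension therefore needs a hypothesis on $\partial D_0$. Set $d(x)=\dist(x,D_0)$ and
\[
\omega(\delta)=\big|\big\{x\notin D_0:\ \min\big(d(x),e^{-U_0(x)}\big)\le\delta\big\}\big| .
\]
We call $D_0$ \emph{tame} if $\omega(\delta)=O(\delta^p)$ as $\delta\to0$, for every $p<1$. Given $A\ge1$, we call $D_0$ \emph{$A$-regular} if $D_0\subset B(0,A)$ and
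\begin{equation}\label{reg}
e^{U_0(x)}\le\frac{A}{d(x)}\quad\text{when }0<d(x)\le1,\qquad
|\{0<d\le\delta\}|\le A\delta\quad\text{for }\delta\le1 .
\end{equation}
The first inequality says that, on average over the scales, the patch fills at most half of the plane around a boundary point. We check in Lemma \ref{Lreg} that patches with $C^1$ boundary are tame, and that patches with $C^{1+s}$ boundary are $A$-regular for some $A$.

Let $N(K,\eps)$ be the largest number of points of $K$ with mutual distances at least $\eps$. The upper box dimension is $\bdim K=\limsup_{\eps\to0}\log N(K,\eps)/\log(1/\eps)$. It dominates the Hausdorff dimension.

\begin{theorem}\label{T3}
Let $D_0$ be a patch.
\begin{enumerate}
\item If $D_0$ is tame, then $\bdim D_\infty\le4/3$.
\item If $D_0$ is $A$-regular, then $N(D_\infty,\eps)\le C_A\,\eps^{-4/3}$ for $0<\eps\le1$.
\item If $\partial D_0$ is of class $C^{1+s}$ for some $s>0$, then $|\psi_t(x)-\psi_t(y)|\le C|x-y|^{1/2}$ for $0\le t\le\infty$ and all $x,y$ in the closure of $\C\setminus D_0$ with $|x-y|\le1$.
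\end{enumerate}
\end{theorem}

The disc shows that the exponent $1/2$ is optimal. So is the exponent $4/3$, in both statements. To see this we use the analytic patches
\[
D^{m,\sigma}=\Big\{re^{i\theta}:\ r^2\le1+\frac\sigma m\cos m\theta\Big\}.
\]

\begin{theorem}\label{T4}
The following assertions hold.
\begin{enumerate}
\item There are absolute constants $A$, $m_0$ and $c>0$ such that, for integers $m\ge m_0$ and $1/m\le\sigma\le1$, the patch $D^{m,\sigma}$ is $A$-regular and its skeleton satisfies
\[
\mathcal H^1(D_\infty)\ge m\varrho,\qquad N\Big(D_\infty,\frac{\varrho}{2m}\Big)\ge m^2,\qquad\text{where }\ \varrho=\frac{c\,\sigma}{\sqrt{m\log(e/\sigma)}} .
\]
\item For every $\alpha<4/3$ there is a tame patch $D_0$, the closure of a connected open set, such that
\[
\mathcal H^1(\partial D_0)<\infty,\qquad \mathcal H^1(D_\infty)=\infty,\qquad \bdim D_\infty>\alpha .
\]
\end{enumerate}
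\end{theorem}

\begin{remarks}
(1) With $\sigma=1$ we get $N(D_\infty,\eps)\ge c'\eps^{-4/3}$ at a scale $\eps\approx m^{-3/2}$, so Theorem \ref{T3}(2) is sharp up to the constant. With $\sigma=m^{-s'}$ and $s<s'<1/2$, the patches tend to the disc in $C^{1+s}$ and the lengths of their skeletons tend to infinity.

(2) By Theorem \ref{T1}, the collapse neither creates nor closes holes. If $D_0$ is a closed Jordan domain, $D_\infty$ is a locally connected continuum with empty interior and connected complement. It thus contains no simple closed curve, in agreement with the trees seen in \cite{BLL}.

(3) We do not decide whether the skeleton of one fixed smooth patch has dimension at most one. The patch of Theorem \ref{T4}(2) has corners and infinitely many holes, and our lower bounds concern length and box dimension, not Hausdorff dimension.
\end{remarks}

Let us explain the proofs. The derivative in \eqref{mono} contains a quadratic form in $\one_{D_t}$ which has no sign, so one must use the constraint $0\le\one_{D_t}\le1$. This constraint is encoded in the positivity of the \emph{exponential transform}, a kernel which comes from the theory of hyponormal operators \cite{CP,Put,GP98,GP17} and whose diagonal is $e^{-U}$. That positivity is known. What we add is that, for a union of discs, the associated Hermitian forms can be evaluated by residues on one test function built from the velocity, and that the outcome is \eqref{mono}.

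The number $4/3$ arises as follows. By \eqref{bilip} and \eqref{reg}, a particle starting at distance $\delta$ from the patch ends at distance at least $c\delta^{3/2}$ from the skeleton. Since area is preserved outside the patch, the $\eps$-neighbourhood of the skeleton has area $O(\eps^{2/3})$. In the other direction, a collapsing disc stretches a radial tooth of height $1/m$ to a length of order $m^{-1/2}$. A boundary of bounded length has room for $m$ such teeth, and at the end they are $m^{-3/2}$ apart.

\section{Generalities on the flow}\label{S3}

For a bounded measurable set $E$ let
\[
\cC_E(z)=\frac1\pi\int_E\frac{dA(\zeta)}{z-\zeta}.
\]
The velocity generated by $E$ is $v^E=-\frac12\overline{\cC_E}$, and $v(t,\cdot)=v^{D_t}$. Comparing $E$ with the disc of the same area centred at $z$ gives
\begin{equation}\label{vbound}
\|v^E\|_{L^\infty}\le\sqrt{|E|/\pi}.
\end{equation}
We use the following facts from the theory of bounded solutions \cite{BLL,NPS}. For every patch, \eqref{patch} has a unique solution, defined for all $t\in\R$. The velocity is log-Lipschitz, with a constant depending only on an upper bound for $|D_t|$, and each $\psi_t$ is a homeomorphism of $\C$ which pushes $\one_{D_0}dA$ forward to $e^t\one_{D_t}dA$. By uniqueness, rotational symmetries are preserved. Outside $D_t$ the velocity is smooth and divergence free. Thus for every Borel set $E$,
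\begin{equation}\label{area}
|\psi_t(E)|=e^{-t}|E\cap D_0|+|E\setminus D_0| .
\end{equation}
As observed in \cite{HL}, it follows from \eqref{vbound} that $\psi_t$ converges as $t\to\infty$. More precisely,
\begin{equation}\label{tail}
\|\psi_{t'}-\psi_t\|_{L^\infty}\le2e^{-t/2}\sqrt{|D_0|/\pi},\qquad 0\le t\le t'\le\infty .
\end{equation}
The map $\psi_\infty$ is continuous and at bounded distance from the identity, hence proper and onto. The measure $\mu_\infty$ is the image of $\one_{D_0}dA/|D_0|$ under $\psi_\infty$.

\begin{lemma}\label{Lcomp}
Let $D^j$ be patches contained in a fixed disc, with flows $\psi^j$. Along a subsequence, $\one_{D^j}$ has a weak-$*$ limit $\phi$, and $\psi^j$ converges uniformly on $[0,\infty]\times K$ for every compact set $K$. If $\phi=\one_D$ for a patch $D$, the limit of $\psi^j$ is the flow of $D$.
\end{lemma}

\begin{proof}
The log-Lipschitz bound and \eqref{vbound} give equicontinuity on bounded time intervals, and \eqref{tail} is uniform in $j$. So Ascoli's theorem provides a limit $\psi$. The densities $e^t\one_{D^j_t}$ converge weak-$*$ to the image of $\phi\,dA$ under $\psi_t$, and therefore the velocities converge locally uniformly to the velocity of the limit. In the time variable $\tau$, the limit is a bounded weak solution of \eqref{agg} with datum $\phi$ and flow $\psi$. The last assertion follows from uniqueness.
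\end{proof}

We shall also use two classical symmetrizations. Exchanging $z$ and $\zeta$ gives the virial identity
\begin{equation}\label{virial}
2\re\int_E z\,\overline{v^E(z)}\,dA(z)=-\frac{|E|^2}{2\pi}.
\end{equation}
If $E$ is $m$-fold symmetric, that is, invariant under the rotation of angle $2\pi/m$ about $0$, then averaging the kernel over the rotations gives
\begin{equation}\label{sym}
\cC_E(z)=\frac1\pi\int_E\frac{z^{m-1}}{z^m-\zeta^m}\,dA(\zeta).
\end{equation}

\section{The exponential transform of a union of discs}\label{S4}

In this section $D$ is a finite union of disjoint closed discs $\Delta_j$, with centres $z_j$ and radii $r_j$. For $a,b\notin D$ let
\[
U(a,b)=\frac1\pi\int_D\frac{dA(\zeta)}{(\zeta-a)(\bar\zeta-\bar b)},\qquad \Theta(a,b)=e^{U(a,b)} .
\]
These kernels are Hermitian, holomorphic in $a$, antiholomorphic in $b$, and continuous up to $a\in\partial D$ for fixed $b$. The exponential transform of $D$ is $1/\Theta$. Expanding $U$ in a power series on each disc, we find
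\[
\Theta=\prod_j\Theta_j,\qquad \Theta_j(a,b)=\Big(1-\frac{r_j^2}{(a-z_j)(\bar b-\bar z_j)}\Big)^{-1}.
\]
For $b\notin D$ define $k_b(a)=(\bar z_j-\bar b)\prod_{l\ne j}\Theta_l(a,b)$ when $a$ is near $\Delta_j$. This function is holomorphic and has no zero in a neighbourhood of $D$. On $\partial\Delta_j$ we have $r_j^2/(a-z_j)=\bar a-\bar z_j$, and so
\begin{equation}\label{kb}
(\bar a-\bar b)\,\Theta(a,b)=k_b(a),\qquad a\in\partial D .
\end{equation}

Let $p,q$ be holomorphic near $D$, and let $\gamma$ consist of positively oriented circles slightly larger than the $\partial\Delta_j$. For $\varphi$ holomorphic outside $D$, and for a kernel $K(a,b)$ holomorphic in $a$ and antiholomorphic in $b$ outside $D$, we put
\[
[p,\varphi]=\frac1{2\pi i}\int_\gamma p(a)\varphi(a)\,da,\qquad
\langle p,q\rangle_K=\frac1{4\pi^2}\int_\gamma\int_\gamma p(a)\overline{q(b)}\,K(a,b)\,da\,d\bar b .
\]
Directly from the definitions and Cauchy's formula,
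\begin{equation}\label{rules}
\overline{\langle p,q\rangle_K}=[q,\overline G]\quad\text{with }G(b)=[p,K(\cdot,b)],\qquad
\Big[p,\frac1{\zeta-\cdot}\Big]=-p(\zeta)\quad\text{for }\zeta\in D .
\end{equation}
If $\varphi$ is continuous up to $\partial D$, we may replace $\gamma$ by $\partial D$. We shall apply the residue theorem in the exterior of $D$ in the following form. If $\varphi$ is meromorphic there, with finitely many poles and continuous up to $\partial D$, and if $\varphi_{-1}$ is the coefficient of $1/a$ in its expansion at infinity, then
\begin{equation}\label{res}
\frac1{2\pi i}\int_{\partial D}\varphi\,da=\varphi_{-1}-\sum_{a\in\C\setminus D}\operatorname{Res}_a\varphi .
\end{equation}

We write $K\succeq0$ if the kernel $K$ is positive semidefinite. In that case $\langle p,p\rangle_K\ge0$. Recall that products of positive semidefinite kernels are positive semidefinite, by Schur's theorem. The next lemma is classical; see \cite{Put,GP98,GP17}. We include a short proof.

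\begin{lemma}\label{Lpos}
On $\C\setminus D$ one has $\Theta\succeq0$ and $1-1/\Theta\succeq0$.
\end{lemma}

\begin{proof}
The kernel $U$ is a Gram kernel, so $\Theta=\sum_n U^n/n!\succeq0$. For $c\notin D$ let $\kappa_c=1/k_c$. By \eqref{kb}, on $\partial D$ we have
\[
(\bar b-\bar c)\,\kappa_c(a)\Theta(a,b)=\frac{\Theta(a,b)}{\Theta(a,c)}-\kappa_c(a)k_b(a).
\]
The last term is holomorphic near $D$ and has integral zero. At infinity, $U(a,b)=-\frac1{\pi a}\int_D\frac{dA}{\bar\zeta-\bar b}+O(a^{-2})$. Hence \eqref{res} gives, for $b\neq c$ and then for all $b\notin D$ by continuity,
\[
[\kappa_c,\Theta(\cdot,b)]=-\frac1\pi\int_D\frac{dA(\zeta)}{(\bar\zeta-\bar b)(\bar\zeta-\bar c)} .
\]
Let $c'\notin D$. Using successively \eqref{rules}, Stokes' formula, \eqref{kb} and \eqref{res}, we obtain
\begin{align*}
\langle\kappa_{c'},\kappa_c\rangle_\Theta&=\frac1\pi\int_D\frac{\kappa_{c'}(\zeta)}{\zeta-c}\,dA(\zeta)
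=\frac1{2\pi i}\int_{\partial D}\frac{(\bar a-\overline{c'})\,\kappa_{c'}(a)}{a-c}\,da\\
&=\frac1{2\pi i}\int_{\partial D}\frac{da}{(a-c)\Theta(a,c')}=1-\frac1{\Theta(c,c')} .
\end{align*}
Thus $1-1/\Theta$ is a Gram kernel.
\end{proof}

\section{Proof of the monotonicity formula}\label{S5}

\subsection{An inequality for planar sets}

Let $D$ be a patch with $0\notin D$. Write $\cC=\cC_D$ and
\[
\lambda=1-e^{-U_D(0)},\qquad S=-\cC'(0)=\frac1\pi\int_D\frac{dA(\zeta)}{\zeta^2},\qquad
F=\frac1\pi\int_D\frac{\bar\zeta-\cC(\zeta)+\cC(0)}{\zeta\,\bar\zeta^{2}}\,dA(\zeta).
\]

\begin{proposition}\label{Pkey}
We have $\displaystyle\re F\ge\frac12\Big(\lambda+\frac{|S|^2}{\lambda}\Big)\ge|S|$.
\end{proposition}

\begin{proof}
By Vitali's covering theorem, $\one_D$ is the limit in $L^1$ of characteristic functions of finite unions of disjoint closed discs, all lying in a fixed compact subset of $\C\setminus\{0\}$. Their Cauchy transforms converge uniformly by \eqref{vbound}, so $\lambda$, $S$ and $F$ converge. We may thus assume that $D$ is as in Section \ref{S4}. On $\Delta_j$ one has $\bar a-\cC(a)=\bar z_j-\sum_{l\ne j}r_l^2/(a-z_l)$. Therefore
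\[
f(a)=\frac{\bar a-\cC(a)+\cC(0)}{a^2},\qquad a\in D,
\]
extends holomorphically to a neighbourhood of $D$. This is our test function. We also set $\Theta_0=\Theta(0,0)=1/(1-\lambda)$ and
\[
L(a)=\bar S+a\,\partial_{\bar b}U(a,0)=\frac1\pi\int_D\frac{\zeta\,dA(\zeta)}{\bar\zeta^2(\zeta-a)} .
\]

\smallskip
\noindent\textbf{Step 1.} By \eqref{kb}, for $a\in\partial D$ and $b\notin D$,
\[
f(a)\Theta(a,b)=\frac{k_b(a)}{a^2}+\frac{\bar b-\cC(a)+\cC(0)}{a^2}\,\Theta(a,b).
\]
The first term is holomorphic near $D$. The second is meromorphic outside $D$, has its only pole at $0$, and is $O(a^{-2})$ at infinity. By \eqref{res},
\begin{equation}\label{id0}
[f,\Theta(\cdot,b)]=-\Theta(0,b)\big(S+\bar b\,\partial_aU(0,b)\big)=-\Theta(0,b)\,\overline{L(b)} .
\end{equation}
Let $K_1(a,b)=\Theta(a,b)/\Theta(0,b)$ and $K_2(a,b)=\Theta(a,b)/\Theta(a,0)=\overline{K_1(b,a)}$. From \eqref{id0} and \eqref{rules} we get
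\begin{equation}\label{id1}
\langle f,f\rangle_{K_2}=\overline{\langle f,f\rangle_{K_1}}=-[f,L]=\frac1\pi\int_D\frac{\zeta f(\zeta)}{\bar\zeta^2}\,dA(\zeta)=F .
\end{equation}

\smallskip
\noindent\textbf{Step 2.} We claim that
\begin{equation}\label{id2}
\langle f,f\rangle_\Theta=\Theta_0\big(\lambda+|S|^2\big).
\end{equation}
The left side is real, and it equals $-[f,\Theta(\cdot,0)L]$ by \eqref{id0} and \eqref{rules}. The function $\dot k=\partial_{\bar b}k_b|_{b=0}$ is holomorphic near $D$. Differentiating \eqref{kb} shows that $\dot k(a)=\bar a\,\partial_{\bar b}\Theta(a,0)-\Theta(a,0)$ on $\partial D$. Hence, on $\partial D$,
\[
\bar a\,\Theta(a,0)L(a)=\bar S k_0(a)+a\dot k(a)+a\,\Theta(a,0).
\]
The first two terms contribute nothing to the integral, and we are left with
\[
[f,\Theta(\cdot,0)L]=\frac1{2\pi i}\int_{\partial D}\Big(\frac{\Theta(a,0)}{a}-\frac{\cC(a)-\cC(0)}{a^2}\,\Theta(a,0)L(a)\Big)\,da=1-\Theta_0-\Theta_0|S|^2 .
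\]
Here we used \eqref{res} together with $\cC'(0)=-S$ and $L(0)=\bar S$. Since $\Theta_0-1=\lambda\Theta_0$, this proves \eqref{id2}.

\smallskip
\noindent\textbf{Step 3.} If $K\succeq0$ and $K(0,0)>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
K(a,b)\succeq\frac{K(a,0)K(0,b)}{K(0,0)} .
\end{equation}
Let $\Pi=1-1/\Theta$, so that $\Pi(0,0)=\lambda$, and define
\[
H(a,b)=\frac1{\Theta(a,0)}+\frac1{\Theta(0,b)}-\frac1{\Theta(a,b)}-\frac1{\Theta_0},\qquad
g(a)=\frac1{\Theta(a,0)}-\frac1{\Theta_0}=\lambda-\Pi(a,0).
\]
By Lemma \ref{Lpos} and \eqref{CS},
\[
H(a,b)-\frac{g(a)\overline{g(b)}}\lambda=\Pi(a,b)-\frac{\Pi(a,0)\Pi(0,b)}{\lambda}\succeq0 .
\]
We multiply this lower bound for $H$ by the lower bound \eqref{CS} for $\Theta$, as Schur's theorem allows. The result is
\begin{equation}\label{kernel}
K_1+K_2-1-\frac\Theta{\Theta_0}=\Theta H\succeq\frac{\chi(a)\overline{\chi(b)}}{\lambda\Theta_0},\qquad
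\chi(a)=\Theta(a,0)g(a)=1-\frac{\Theta(a,0)}{\Theta_0}.
\end{equation}
We have $[f,1]=0$, and \eqref{id0} with $b=0$ gives $[f,\chi]=S$. Testing \eqref{kernel} on $f$ and using \eqref{id1} and \eqref{id2}, we conclude that
\[
2\re F-\lambda-|S|^2\ge\frac{1-\lambda}{\lambda}\,|S|^2 .
\]
This is the first inequality of the proposition. The second is the inequality of the means.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\textbf{(1)} By \eqref{area},
\[
U_t(\psi_t(x))=\frac{e^{-t}}\pi\int_{D_0}\frac{dA(y)}{|\psi_t(y)-\psi_t(x)|^2}.
\]
The denominator is bounded below locally in time, so we may differentiate under the integral. Fix $t$, translate so that $\psi_t(x)=0$, and use the notation of Proposition \ref{Pkey} for $D=D_t$. Since $\bar v=-\cC/2$,
\[
\frac d{dt}U_t(\psi_t(x))=-U_t(0)-\frac2\pi\re\int_{D_t}\frac{\bar v(t,\zeta)-\bar v(t,0)}{\zeta\bar\zeta^2}\,dA(\zeta)=-\re F .
\]
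Moreover $\nabla v(t,0)h=\frac12\bar S\bar h$, so $2\|\nabla v(t,0)\|=|S|$. Proposition \ref{Pkey} gives \eqref{mono}.

\smallskip
\noindent\textbf{(2)} As $U_t\ge0$, integrating \eqref{mono} yields
\[
\int_0^\infty\|\nabla v(t,\psi_t(x))\|\,dt\le\frac12U_0(x).
\]
Gronwall's lemma gives \eqref{bilip} for finite $t$. Next,
\[
|\nabla U_0(y)|\le\frac2\pi\int_{|\zeta|\ge d(y)}\frac{dA(\zeta)}{|\zeta|^3}=\frac4{d(y)},
\]
so $U_0\le U_0(x)+4$ on $B(x,d(x)/2)$. Let $y\in\C$ be arbitrary. The preimage under $\psi_t$ of the segment $[\psi_t(x),\psi_t(y)]$ is a path from $x$ to $y$. It has an initial arc in this disc of length at least $\min(|x-y|,d(x)/2)$. Applying \eqref{bilip} on that arc gives
\begin{equation}\label{lower}
|\psi_t(y)-\psi_t(x)|\ge e^{-2-U_0(x)/2}\min\Big(|x-y|,\frac{d(x)}2\Big),\qquad x\notin D_0,\ y\in\C .
\end{equation}
This estimate passes to the limit $t=\infty$. In particular,
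\begin{equation}\label{away}
\dist(\psi_t(x),D_t)\ge\frac{d(x)}{2e^2}\,e^{-U_0(x)/2},\qquad x\notin D_0,\ 0\le t\le\infty .
\end{equation}
So $\psi_\infty$ maps $\C\setminus D_0$ injectively into $\C\setminus D_\infty$. The image is all of $\C\setminus D_\infty$, because $\psi_\infty(\C)=\C$. By \eqref{away} and $|D_t|=e^{-t}|D_0|$, every spatial derivative of $v$ at $\psi_t(x)$ is $O(e^{-t})$, locally uniformly in $x\notin D_0$. Hence $\psi_t\to\psi_\infty$ in $C^\infty_{\rm loc}(\C\setminus D_0)$. The limit has Jacobian $1$ and satisfies \eqref{bilip}. \qed

\section{Structure and dimension of the skeleton}\label{S6}

\subsection{Proof of Theorem \ref{T2}}

Let $O$ be an open neighbourhood of $D_0$. The set $\psi_\infty(\C\setminus O)$ is closed because $\psi_\infty$ is proper, and by Theorem \ref{T1} it does not meet the compact set $D_\infty$. By \eqref{tail}, $\psi_t(\C\setminus O)$ does not meet $D_\infty$ for large $t$. Then $D_\infty\subset\psi_t(O)$, and \eqref{area} gives
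\[
|D_\infty|\le e^{-t}|D_0|+|O\setminus D_0| .
\]
Letting $t\to\infty$ and shrinking $O$, we get $|D_\infty|=0$. Every $z\in D_\infty$ is therefore a limit of points $\psi_\infty(x_j)$ with $x_j\notin D_0$. A limit point $x$ of $(x_j)$ satisfies $\psi_\infty(x)=z$, so it lies in $D_0$ and hence in $\partial D_0$.

For the converse, we approximate $\mu$ by finitely supported probability measures on $K$ and spread each atom over a small disc. This gives patches $E^j$ of area $e^{-t_j}\to0$, contained in a fixed disc, with $e^{t_j}\one_{E^j}dA\to\mu$ weakly. Solving \eqref{patch} backward in time, we find patches $D^j$ of area $1$ whose flows satisfy $\psi^j_{t_j}(D^j)=E^j$. By \eqref{tail} they lie in a fixed disc. By Lemma \ref{Lcomp} we may assume that $\one_{D^j}\to\phi$ weak-$*$ and that $\psi^j_{t_j}$ and $\psi^j_\infty$ converge locally uniformly to the same map $\Psi$. This map is proper and onto, and it pushes $\phi\,dA$ forward to $\mu$.

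Put $D_0=\Psi^{-1}(K)$. This set is compact, $\phi=0$ almost everywhere outside it, $0\le\phi\le1$ and $\int\phi\,dA=1$. If $O$ is an open neighbourhood of $K$, then $\psi^j_{t_j}(D_0)\subset O$ for large $j$, and by \eqref{area},
\[
|D_0|\le|D^j|+|\psi^j_{t_j}(D_0\setminus D^j)|\le1+|O| .
\]
Since $|K|=0$, it follows that $|D_0|\le1$, which forces $\phi=\one_{D_0}$. By Lemma \ref{Lcomp}, $\Psi$ is the map $\psi_\infty$ of the patch $D_0$. Thus $D_\infty=K$ and $\mu_\infty=\mu$. \qed

\subsection{Proof of Theorem \ref{T3}}

We first check the hypotheses in the cases of interest.

\begin{lemma}\label{Lreg}
A patch with $C^1$ boundary is tame. A patch with $C^{1+s}$ boundary is $A$-regular for some $A$. The patches $D^{m,\sigma}$, $m\ge4$, $0<\sigma\le1$, are $A$-regular with an absolute constant $A$.
\end{lemma}

\begin{proof}
In each case the boundary consists of finitely many closed curves of finite length. For $D^{m,\sigma}$ it is one curve of uniformly bounded length. This gives the second condition in \eqref{reg}.

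Let $0<d(x)\le1$ and let $x_0\in D_0$ be a point nearest to $x$. Denote by $\beta(r)$ the angular measure of $D_0\cap\partial B(x_0,r)$. The part of $D_0$ in $B(x_0,2d(x))$ contributes at most $4$ to $U_0(x)$. Outside this disc, $|\zeta-x|^{-2}\le|\zeta-x_0|^{-2}+Cd(x)|\zeta-x_0|^{-3}$. Consequently
\[
U_0(x)\le\log\frac1{d(x)}+\frac1\pi\int_{d(x)}^1(\beta(r)-\pi)_+\frac{dr}r+C,
\]
where $C$ depends only on the diameter of $D_0$.

For a $C^1$ boundary, $\beta(r)\to\pi$ as $r\to0$, uniformly in $x_0$. So $e^{U_0}\le C_\eta d^{-1-\eta}$ on $\{0<d\le1\}$ for every $\eta>0$, and $D_0$ is tame. For a $C^{1+s}$ boundary, $\beta(r)-\pi\le Cr^s$ and the integral is bounded. The boundary of $D^{m,\sigma}$ is a polar graph with bounded slope and curvature $O(m)$, so $\beta(r)-\pi\le Cmr$. Moreover $D^{m,\sigma}$ lies in a half-plane whose edge passes within $2/m$ of $x_0$, so $\beta(r)-\pi\le C/(mr)$. The integral is then bounded by an absolute constant.
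\end{proof}

We turn to the theorem. Let $z=\psi_\infty(x)$ satisfy $0<\dist(z,D_\infty)\le\eps$. By \eqref{away},
\[
\min\big(d(x),e^{-U_0(x)}\big)\le(2e^2\eps)^{2/3}\le7\eps^{2/3}.
\]
Since $|D_\infty|=0$ and $\psi_\infty$ preserves area outside $D_0$, the $\eps$-neighbourhood of $D_\infty$ has area at most $\omega(7\eps^{2/3})$. It contains $N(D_\infty,\eps)$ disjoint open discs of radius $\eps/2$. Hence, for every patch,
\begin{equation}\label{cover}
N(D_\infty,\eps)\le\frac{4}{\pi\eps^2}\,\omega(7\eps^{2/3}).
\end{equation}

\noindent\textbf{(1)} If $D_0$ is tame, \eqref{cover} gives $\bdim D_\infty\le2-2p/3$ for every $p<1$.

\smallskip
\noindent\textbf{(2)} If $D_0$ is $A$-regular, then $U_0\le A^2$ on $\{d\ge1\}$. With \eqref{reg} this gives $\omega(\delta)\le A^2\delta$ for $\delta<e^{-A^2}$, and \eqref{cover} applies for small $\eps$. For the remaining $\eps$ it is enough to note that $D_\infty\subset B(0,3A)$.

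\smallskip
\noindent\textbf{(3)} By Lemma \ref{Lreg} and \eqref{bilip}, $\|\nabla\psi_t\|\le C(1+d^{-1/2})$ outside $D_0$. As the boundary is $C^1$, two sufficiently close points $x,y$ of the closed exterior are joined by an exterior path of length at most $C|x-y|$, along which $d$ is at least a fixed multiple of the arc length to the nearer endpoint. Integrating along this path gives the estimate. For the other pairs it follows from \eqref{tail}. \qed

\section{Large skeletons}\label{S7}

\subsection{Symmetric perturbations of the disc}

We prove Theorem \ref{T4}(1). Let $D_0=D^{m,\sigma}$; its regularity was checked in Lemma \ref{Lreg}. We have $|D_0|=\pi$ and $\frac1\pi\int_{D_0}|z|^2dA=\frac12+\frac{\sigma^2}{4m^2}$. By \eqref{virial}, the derivative of $\int_{D_0}|\psi_t|^2dA$ is $-\frac\pi2e^{-t}$. Therefore
\begin{equation}\label{moment}
\frac1\pi\int_{D_t}|z|^2dA=\frac12e^{-2t}+\frac{\sigma^2}{4m^2}e^{-t}.
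\end{equation}
The origin is fixed by the flow. Let $r(t)$ and $R(t)$ be the minimum and the maximum of $|z|$ on $\partial D_t$, and put
\[
P=e^{-t}-r^2\ge0,\qquad Q=R^2-e^{-t}\ge0 .
\]
The set $D_t$ contains $B(0,r)$, and the rest of it has area $\pi P$. The moment \eqref{moment} is largest when this rest is an annulus of outer radius $R$, in which case it equals $\frac12r^4+P(R^2-\frac P2)=\frac12e^{-2t}+PQ$. Hence
\begin{equation}\label{PQ}
PQ\ge\frac{\sigma^2}{4m^2}e^{-t}.
\end{equation}

Next we compare the radial velocity with that of a radial set. For $m\ge4$, formula \eqref{sym} and the substitution $w=(\zeta/z)^m$ give
\[
\Big|2\re\big(z\,\bar v(t,z)\big)+\frac{|D_t\cap B(0,|z|)|}\pi\Big|
\le\frac{|z|^2}{\pi m}\int_\C\Big|\frac1{1-w}-\one_{|w|<1}\Big|\,|w|^{\frac2m-2}dA(w)\le\frac{C_0}m|z|^2,
\]
with $C_0$ an absolute constant. The functions $r^2$ and $R^2$ are Lipschitz. Where they are differentiable, their derivatives equal $2\re(z\bar v)$ at an extremal point $z$. Writing $\nu=C_0/m$, we obtain almost everywhere
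\begin{equation}\label{radii}
(r^2)'\ge-(1+\nu)r^2,\qquad Q'\ge-\nu Q-\nu e^{-t}.
\end{equation}
Since $r(0)^2\ge1-1/m$, the first inequality gives $P\le e^{-t}(1+C_0t)/m$. By \eqref{PQ},
\[
Q(t)\ge\frac{\sigma^2}{4m(1+C_0t)} .
\]

Let $\ell=\log(e/\sigma)\ge1$ and $t_0=C_1\ell$, where the absolute constant $C_1$ is so large that
\[
C_0e^{-t_0}\le\frac{\sigma^2}{16(1+C_0t_0)} .
\]
Let $t_1=t_0+4\log m$. As $\sigma\ge1/m$, we have $\nu t_1\le\log2$ for $m\ge m_0$. The second inequality in \eqref{radii} yields
\[
Q(t_1)\ge e^{-\nu t_1}Q(t_0)-\nu e^{-t_0}\ge\frac{\sigma^2}{16m(1+C_0t_0)} .
\]
By \eqref{tail}, no particle moves by more than $2m^{-2}$ after time $t_1$, and this is less than $\frac12\sqrt{Q(t_1)}$ if $m_0$ is large. So $D_\infty$ contains a point of modulus at least $\varrho=c\sigma/\sqrt{m\ell}$.

The set $D_\infty$ is connected and $m$-fold symmetric, and it contains $0$. It thus contains the vertices of a regular $m$-gon on every circle $|z|=r'$ with $0<r'\le\varrho$. The coarea inequality gives $\mathcal H^1(D_\infty)\ge m\varrho$. The circles of radii $\frac\varrho2(1+\frac lm)$, $0\le l<m$, provide $m^2$ points with mutual distances at least $\varrho/(2m)$. \qed

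\subsection{A single patch with dimension close to $4/3$}

To prove Theorem \ref{T4}(2) we repeat this mechanism at infinitely many scales. We need to know that a part of a patch which is nearly a disc moves the nearby particles as the disc does. The argument uses the second moment in the same way as the stability proof for circular vortex patches in \cite{SV}.

\begin{lemma}\label{Ldisc}
There is an absolute constant $C$ with the following property. Let $D_0$ be a patch, $E=D_0\cap B(0,2)$ and $0<\eps\le1$. Assume that $|E\triangle B(0,1)|\le\eps$, and that the velocity $w$ generated by $\psi_t(D_0\setminus E)$ satisfies $|w(t,z)|\le\eps e^{-t/2}$ for $|z|\le10$ and $t\ge0$. If $q=|x|^2-1$ satisfies $C\eps^{1/4}\le q\le1$, then
\[
\Big|\psi_\infty(x)-\sqrt q\,\frac x{|x|}\Big|\le C\eps^{1/4}q^{-1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{vbound}, trajectories starting in $B(0,2)$ stay in $B(0,10)$. Let $E_t=\psi_t(E)$ and $\pi a(t)^2=|E_t|$, and set
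\[
J(t)=\int_E|\psi_t|^2dA-\frac{|E|^2}{2\pi}e^{-t}.
\]
Then $J(0)\le C\eps$. By \eqref{virial}, only $w$ contributes to $J'$, so $|J'|\le C\eps e^{-t/2}$ and $J\le C\eps$ for all times. The set where $\big||z|^2-a^2\big|\le\delta$ has area at most $2\pi\delta$, and therefore
\[
e^{-t}J(t)=\int_{E_t\triangle B(0,a)}\big||z|^2-a^2\big|\,dA\ge\frac1{4\pi}|E_t\triangle B(0,a)|^2 .
\]
Together with \eqref{vbound}, this gives
\[
\Big|v(t,z)+\frac{a(t)^2}{2\bar z}\Big|\le C\eps^{1/4}e^{-t/4},\qquad a(t)\le|z|\le10 .
\]
Let $z(t)=\psi_t(x)$ and $q(t)=|z(t)|^2-a(t)^2$, so that $|q(0)-q|\le\eps$. As long as $q(t)>0$, both $|q'(t)|$ and $|z(t)|\,|(\arg z)'(t)|$ are at most $C\eps^{1/4}e^{-t/4}$. If the constant in the hypothesis on $q$ is large, it follows that $|q(t)-q|\le C\eps^{1/4}\le q/2$ for all $t$, and that $\arg z$ varies by at most $C\eps^{1/4}q^{-1/2}$. Letting $t\to\infty$ ends the proof.
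\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(2)]
Fix an integer $n\ge30$. We construct $n$-fold symmetric patches $G_1\subset G_2\subset\cdots$ in the closed unit disc, and radii $\rho_k\to0$, such that
\[
G_k\cap B(0,\rho_k)=\emptyset,\qquad \{\rho_k\le|z|\le2\rho_k\}\subset G_k .
\]
The patch will be $D_0=\{0\}\cup\bigcup_kG_k$. We start with $G_1=\{\frac12\le|z|\le1\}$ and $\rho_1=\frac12$.

\smallskip
\noindent\textbf{Step 1: the construction.} Suppose that $G_k$ is given. The flow of $G_k$ fixes the origin. By \eqref{away}, it keeps $G_k$ at distance at least $2c_k>0$ from the origin for all times. By Lemma \ref{Lcomp} there is $\eta_k>0$ with the following property: for any patch $D\supset G_k$ in the closed unit disc with $|D\setminus G_k|\le\eta_k$, the flow of $D$ keeps $G_k$ at distance at least $c_k$ from the origin for all times.

Let $m$ be a large multiple of $n$, and put
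\[
R=m^{-13/(n-2)},\qquad \rho_{k+1}=Rm^{-7},\qquad G'=G_k\cup\{\rho_{k+1}\le|z|\le R\}.
\]
We require that $20R\le\min(\rho_k,c_k)$ and $2\pi R^2\le\eta_k$. For small $b>0$, consider the $m$ teeth obtained by rotating the rectangle
\[
\big[R(1-\tfrac1m),R(1+\tfrac1m)\big]\times[-b,b]
\]
through the angles $2\pi j/m$. The $n$ teeth whose angle is a multiple of $2\pi/n$ are prolonged to the abscissa $\frac32\rho_k$, so that they join the new ring to $G_k$. Let $T$ be the union of these $m$ rectangles and $G_{k+1}=G'\cup T$.

Below we impose finitely many further conditions at stage $k$. Each is met by taking first $m$ large and then $b$ small, independently of the later stages. Everything added later lies in $B(0,R)$, so we can ensure that $|D_0\setminus G_k|\le\eta_k$.

The set $D_0$ is the closure of a connected open set. If $mb\le R$, the circles and the boundaries of the rectangles added at stage $k$ have total length at most $Cn\rho_k$, which is summable in $k$. All these curves, together with $\partial G_1$ and the segment $[0,1]$, form a continuum of finite length containing $\partial D_0$. Therefore
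\begin{equation}\label{mink}
\mathcal H^1(\partial D_0)<\infty,\qquad |\{0<d\le\delta\}|\le C\delta\quad\text{for }\delta\le1 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: the skeleton is large.} The system \eqref{patch} is invariant under dilations of space. We apply Lemma \ref{Ldisc} to $R^{-1}D_0$ with $\eps=m^{-12}$. Its first hypothesis holds for small $b$, since $\pi(\rho_{k+1}/R)^2=\pi m^{-14}$. For the second, note that $D_0\setminus B(0,2R)$ consists of $G_k$ and a subset of $T$. The set $\psi_t(G_k)$ is $n$-fold symmetric and does not meet $B(0,c_k)$. By \eqref{sym}, its velocity is at most $C_ke^{-t}|z|^{n-1}$ for $|z|\le c_k/2$. Using \eqref{vbound} for the subset of $T$, we find after rescaling that
\[
|w(t,z)|\le C_k10^{n-1}m^{-13}e^{-t}+R^{-1}|T|^{1/2}e^{-t/2}\le\eps e^{-t/2},\qquad|z|\le10,
\]
if $m$ is large and $b$ is small.

Let $q_l=\frac1m+\frac l{m^2}$. The points $x_{j,l}=R\sqrt{1+q_l}\,e^{2\pi ij/m}$, with $0\le j,l<m$, lie on the teeth. Lemma \ref{Ldisc} gives
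\[
\big|\psi_\infty(x_{j,l})-R\sqrt{q_l}\,e^{2\pi ij/m}\big|\le CRm^{-5/2}.
\]
The points $R\sqrt{q_l}\,e^{2\pi ij/m}$ have mutual distances at least $\frac13Rm^{-3/2}$. Hence $N(D_\infty,\frac14Rm^{-3/2})\ge m^2$ for large $m$. This holds at every stage, so
\[
\bdim D_\infty\ge\frac{2}{\frac32+\frac{13}{n-2}}>1 .
\]
The fraction tends to $4/3$ as $n\to\infty$. A continuum of finite length has box dimension at most $1$, so $\mathcal H^1(D_\infty)=\infty$.

\smallskip
\noindent\textbf{Step 3: the patch is tame.} For $0<p<1$ let $I_p(G)=\int_{B(0,2)\setminus G}e^{pU_G}dA$. For the ring $G=\{\rho\le|z|\le R\}$, integration in polar coordinates gives
\begin{equation}\label{ring}
e^{U_G(z)}=\frac{R^2-|z|^2}{\rho^2-|z|^2}\quad\text{if }|z|<\rho,\qquad
e^{U_G(z)}=\frac{|z|^2-\rho^2}{|z|^2-R^2}\quad\text{if }|z|>R .
\end{equation}
Thus the integral of $e^{pU_G}$ over $B(0,2R)\setminus G$ is at most $C_pR^2$, and $e^{U_G}\le4/3$ outside $B(0,2R)$. In particular $I_p(G_1)<\infty$. Assume that $I_p(G_k)<\infty$. The potential $U$ is additive in the set, and $U_{G_k}$ is bounded near $0$. So $I_p(G')$ is finite, and it tends to $I_p(G_k)$ as $m\to\infty$, by dominated convergence.

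Now fix $m$ and let $b\to0$. Let $W=\{R<|z|<\rho_k\}$. On the rest of the complement of $G'$, $U_T$ tends to $0$ uniformly. On $W$ it tends to $0$ almost everywhere. Seen from an outside point, a rectangle lies in a half-plane, and the distances between our rectangles are bounded below. Hence $e^{U_T}\le C/\dist(\cdot,T)$ on $W\setminus T$. With \eqref{ring} we obtain
\[
e^{U_{G_{k+1}}(z)}\le\frac{C}{\dist(z,\partial W)\,\dist(z,T)},\qquad z\in W\setminus T,
\]
where $C$ does not depend on $b$. The sides of the rectangles cross $\partial W$ transversally, so every power $p'<1$ of the right side has an integral bounded uniformly in $b$. Taking $p'>p$ gives uniform integrability. It follows that $I_p(G_{k+1})$ is finite and tends to $I_p(G')$ as $b\to0$.

We may therefore require that $I_p(G_{k+1})\le I_p(G_k)+2^{-k}$ for $p=\frac12,\frac23,\dots,\frac k{k+1}$. Fatou's lemma then shows that $I_p(D_0)<\infty$ for every $p<1$. Since $U_0$ is bounded outside $B(0,2)$, Chebyshev's inequality and \eqref{mink} give $\omega(\delta)\le C\delta+I_p(D_0)\delta^p$ for small $\delta$. Thus $D_0$ is tame.
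\end{proof}

\end{document}
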